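\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}

\def\wt{\widetilde}
\def\bbp{\mathbb P}
\def\bw{\mathbf w}
\def\be{\mathbf e}

\begin{document}

\title{On the minimal slope of irregular hyperelliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below the slope of a hyperelliptic fibration of genus $g$ and relative irregularity $1\le q_f\le (g-1)/2$. The bound is strictly larger than that of Lu and Zuo unless $q_f+1$ divides $g+1$, and we determine exactly when it is attained. This gives the minimal slope whenever $g\ge 2q_f^2-1$. We also find the minimal slope in every genus when $q_f\le2$, and the minimal slope under the hypothesis $q_f\ge q$ when $q\le g^{1-\varepsilon}$ and $g$ is large.
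\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. Throughout, $f:S\to B$ is a relatively minimal fibration of a smooth projective surface in curves of genus $g\ge2$, and $f$ is not locally trivial. Put
$$K_f=K_S-f^*K_B,\qquad \chi_f=\deg f_*\omega_{S/B},\qquad q_f=q(S)-g(B).$$
Then $\chi_f>0$. The quotient $\lambda_f=K_f^2/\chi_f$ is the {\it slope} of $f$, and $q_f$ is its {\it relative irregularity}. We say that $f$ is {\it hyperelliptic} if its general fiber is.

The inequality $\lambda_f\ge 4-4/g$ of Xiao \cite{xiao87} and Cornalba--Harris \cite{ch88} can be improved when $q_f>0$. Xiao showed that $\lambda_f\geq4$ in this case. Bounds growing with $q_f$ were obtained by Barja and Stoppino \cite{bs08} and by Lu and Zuo \cite{lz19}, among others. For hyperelliptic fibrations, Lu and Zuo \cite[Theorem 1.4]{lz17} proved that
\begin{equation}\label{lz}
\lambda_f\ge\lambda_{g,q}:=8-\frac{4(g+1)}{(q+1)(g-q)}\qquad\text{if } q=q_f\le\frac{g-1}{2}.
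\end{equation}
The only other possible values of $q_f$ are $g/2$ and $(g+1)/2$, and for these they gave the minimal slopes, namely $8-8/g$ and $8$. Their method has since been extended to other double covers \cite{lz19} and to cyclic covers \cite{akaike}. The examples of \cite{lz17} attain \eqref{lz} when $q+1$ divides $g+1$. For the other residues the following problem appears to have remained open, even for $q=1$.

\begin{problem}\label{problem}
For $1\le q\le (g-1)/2$, what is the smallest slope of a hyperelliptic fibration of genus $g$ with $q_f=q$?
\end{problem}

Given such a pair $(g,q)$, define integers $d$ and $r$ by
\begin{equation}\label{dr}
g+1=d(q+1)-r,\qquad 0\le r\le q.
\end{equation}
Thus $d\geq 2$, and $d\ge3$ if $r>0$. The function
$$\lambda_{g,q}(t)=8-\frac{4(g+1)(1-t^2)}{(q+1)(g-q)-gt^2},\qquad 0\le t\le 1,$$
increases strictly from $\lambda_{g,q}$ to $8$. Set $\theta=\min\{r/d,\,1/2\}$ and
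$$\mu_{g,q}=\begin{cases}
8-4/q,&\text{if } g=4q-1\text{ and } q\ge4;\\
\lambda_{g,q}(\theta),&\text{otherwise.}
\end{cases}$$

\begin{theorem}\label{main}
Let $1\le q\le (g-1)/2$. Every hyperelliptic fibration of genus $g$ with $q_f=q$ satisfies
\begin{equation}\label{maineq}
\lambda_f\ge\mu_{g,q}.
\end{equation}
There is such a fibration with $\lambda_f=\mu_{g,q}$ if and only if $2r\le d$ or $g=4q-1$.
\end{theorem}

For each $q$, this solves Problem \ref{problem} in all but finitely many genera.

\begin{corollary}\label{cor1}
Let $1\le q\le (g-1)/2$. The bound \eqref{lz} is optimal if and only if $q+1$ divides $g+1$. If $2r\le d$, and in particular if $g\ge2q^2-1$, the minimal slope is
\begin{equation}\label{closed}
\mu_{g,q}=8-\frac{4(d^2-r^2)}{(q+1)d(d-1)-r(r+1)}.
\end{equation}
\end{corollary}

For example, if $q=1$ and $g\ge4$ is even, the minimum is $6-\frac{4(g+2)}{g^2+2g-4}$, while \eqref{lz} gives $6-\frac4{g-1}$.

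The bound \eqref{lz} increases with $q$, so it holds under the weaker hypothesis $q_f\ge q$. The best bound of that kind can be determined far beyond $q\approx\sqrt{g/2}$.

\begin{corollary}\label{cor2}
Let $\varepsilon>0$, let $g$ be sufficiently large in terms of $\varepsilon$, and let
$$1\le q\le g\exp\big(-(\log g)^{2/3+\varepsilon}\big).$$
Then the slopes of hyperelliptic fibrations of genus $g$ with $q_f\ge q$ have a minimum, and it equals $\min\{\mu_{g,p}: q\le p\le (g-1)/2\}$.
\end{corollary}

For the pairs with $2r>d$ we have the following supplement.

\begin{theorem}\label{second}
Let $f$ be hyperelliptic of genus $g$, with $2\le q=q_f\le (g-1)/2$.
\begin{itemize}
\item[(i)] If $g\ge4q-1$, then $\lambda_f\ge\min\big\{\lambda_{g,q}(\min\{r/d,1\}),\ \lambda_{g,2q-1}\big\}$. This bound is attained if $r=d$ and $d$ is even.
\item[(ii)] If $g=3q$, then $\lambda_f\ge8-3/q$, and this bound is attained.
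\end{itemize}
\end{theorem}

The only pair with $q\le2$ and $2r>d$ is $(g,q)=(6,2)$, so Problem \ref{problem} is completely solved for $q\le 2$. We also see that the minimal slope is not monotone in $q_f$: in genus $9$ it is $7$ for $q_f=3$ and $32/5$ for $q_f=4$. We do not determine the exact minimum for the remaining pairs with $2r>d$.

As in \cite{lz17}, we start from the fact that the branch curve of the hyperelliptic double cover lies in fibers of a pencil. Lu and Zuo use this through the non-positivity of a self-intersection number. We compute the self-intersection of the branch curve exactly, as minus a sum of squares with one term for each blowing-up, and integrality keeps the relevant terms away from zero. Since different fibers of the pencil are disjoint, the squares can be replaced by the values of other quadratic forms. This freedom is what settles the case $q=1$.

Section \ref{prelim} derives the resulting formula for the slope, and Section \ref{local} estimates its terms. The lower bounds and the corollaries are proved in Section \ref{proofs}. The extremal fibrations are constructed in Section \ref{examples}.

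\section{Preliminaries}\label{prelim}

We write $n=g+1$, and $\equiv$ denotes numerical equivalence.

\subsection{Double covers of ruled surfaces}
Let $h:Y\to B$ be a fibration of a smooth projective surface with general fiber $\Gamma\cong\bbp^1$, and let $K=K_Y-h^*K_B$. Present $Y$ as the result of $N$ blowing-ups of a $\bbp^1$-bundle over $B$, and let $E_1,\dots,E_N$ be the total transforms of the exceptional curves. They are pairwise orthogonal, $E_i^2=KE_i=-1$, and $K^2=-N$. Subtracting $E_i$ from the fiber that contains it gives an effective divisor $E_i^*\equiv\Gamma-E_i$, and $KE_i^*=-1$.

If $D$ is a $\mathbb Q$-divisor with $D\Gamma=0$, then $D+\sum(DE_i)E_i$ is numerically a multiple of $\Gamma$. Hence
\begin{equation}\label{product}
DD'=-\sum_i(DE_i)(D'E_i)\qquad\text{if } D\Gamma=D'\Gamma=0.
\end{equation}

Consider a double cover of $Y$ with smooth branch curve $R\sim 2L$, where $L\Gamma=n$. Suppose that its relatively minimal model $f$ is reached by $\nu$ contractions. The formulas for double covers \cite[V.22]{bhpv} give $2\chi_f=L(L+K)$ and $K_f^2=2(K+L)^2+\nu$, that is,
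\begin{equation}\label{double}
2\chi_f=L^2+KL,\qquad 8\chi_f-K_f^2=2(N+L^2)-\nu.
\end{equation}
Put $k_i=LE_i$. Taking $D=D'=K+\frac2nL$ in \eqref{product}, we find $nKL=\sum k_i(n-k_i)-L^2$. Since $k(n-k)=(k-1)(g-k)+g$, it follows that
\begin{equation}\label{chi}
2n\chi_f=\sum_i(k_i-1)(g-k_i)+g(N+L^2).
\end{equation}

\subsection{The second pencil}
Let $f$ be hyperelliptic. Let $\vartheta:\wt S\to S$ be the blowing-up of the $\nu$ isolated fixed points of the hyperelliptic involution. The quotient map $\pi:\wt S\to Y$ is a double cover as above. The exceptional curves $\mathcal E_1,\dots,\mathcal E_\nu$ of $\vartheta$ map to disjoint vertical $(-2)$-curves $C_1,\dots,C_\nu$, each of which is a connected component of $R$.

\begin{definition}
Let $q\ge1$. A {\it $q$-pencil} on $f$ consists of a morphism $\varphi:Y\to\bbp^1$ and a double cover $B'\to\bbp^1$, with $g(B')=q$, such that $\wt S$ is the normalization of $Y\times_{\bbp^1}B'$. We require neither that $\varphi$ have connected fibers nor that $q=q_f$.
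\end{definition}

The following result is \cite[Proposition 3.2 and Lemma 3.4]{lz17}; see also \cite{khashin,xiao92}.

\begin{proposition}\label{fibred}
A hyperelliptic fibration with $q_f>0$ has a $q_f$-pencil.
\end{proposition}

Fix a $q$-pencil. The map $\wt S\to B'$ descends to $f':S\to B'$, because $q\geq1$. Let $\Delta\subset\bbp^1$ be the set of the $2q+2$ branch points of $B'$. Let $H$ be the class of a fiber of $\varphi$, and put $\delta=H\Gamma$. For $y\in\Delta$ write
$$\varphi^*y=R_y+2T_y,\qquad s_y=R_y\Gamma,$$
with $R_y$ reduced and $T_y$ effective. Then $R=\sum R_y$. We have $0\le s_y\le\delta$, $s_y\equiv\delta \pmod 2$ and $\sum s_y=2n$. In particular $\delta\ge n/(q+1)$, so
\begin{equation}\label{delta}
\delta\ge d.
\end{equation}

Put $a_i=HE_i$. We choose the contraction of $Y$ to a $\bbp^1$-bundle so that
\begin{equation}\label{half}
0\le a_i\le\delta/2\qquad\text{for all } i.
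\end{equation}
To see that this is possible, note that a reducible fiber of a ruling contains either two $(-1)$-curves or a multiple one, since $K\Gamma=-2$. The direct image of $H$ is nef at every stage, so it has degree at most $\delta/2$ on one of these curves. We contract that curve and continue.

\subsection{A formula for the slope}
For $y\in\Delta$ and $1\le i\le N$, set
$$W_y=\frac12R_y-\frac{s_y}{2\delta}H,\qquad \bw_i=(W_yE_i)_{y\in\Delta}\in\mathbb R^\Delta,\qquad w_i=k_i-\frac{na_i}{\delta}.$$
As $\sum W_y\equiv L-\frac n\delta H$, the number $w_i$ is the sum of the coordinates of $\bw_i$. Let $(\be_y)$ be the standard basis of $\mathbb R^\Delta$. We call a quadratic form $Q$ on $\mathbb R^\Delta$ {\it admissible} if it is positive semi-definite and $Q(\be_y)=1$ for all $y$. The basic example is $Q_0(x)=(\sum x_y)^2$, for which $Q_0(\bw_i)=w_i^2$.

For $A>0$ and an admissible form $Q$, define
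$$\Lambda(A)=8-\frac{4n}{g+A},\qquad \Psi_i=(k_i-1)(g-k_i)-A\big(1-Q(\bw_i)\big).$$
The function $\Lambda$ is strictly increasing, and
\begin{equation}\label{convert}
\lambda_{g,q}(t)=\Lambda\left(\frac{q(g-q-1)}{1-t^2}\right)\qquad(0\le t<1).
\end{equation}
Replacing $E_i$ by $E_i^*$ changes $(a_i,k_i,\bw_i)$ into $(\delta-a_i,n-k_i,-\bw_i)$. So $\Psi_i$ may be computed from either divisor.

\begin{lemma}
We have
\begin{equation}\label{identity}
\frac{g+A}{2}\big(K_f^2-\Lambda(A)\chi_f\big)=\sum_i\Psi_i+\frac{g+A}{2}\,\nu.
\end{equation}
\end{lemma}

\begin{proof}
We have $W_y\Gamma=0$, and $H^2=HR_y=R_yR_{y'}=0$ for $y\ne y'$. By \eqref{product},
\begin{equation}\label{orth}
\sum_i(W_yE_i)(W_{y'}E_i)=-W_yW_{y'}=0\qquad(y\ne y').
\end{equation}
Thus only the diagonal coefficients of $Q$ contribute to $\sum_iQ(\bw_i)$, and
$$\sum_iQ(\bw_i)=-\sum_yW_y^2=-\Big(L-\frac n\delta H\Big)^2=-L^2.$$
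Hence $\sum\Psi_i=\sum(k_i-1)(g-k_i)-A(N+L^2)$. Now apply \eqref{double} and \eqref{chi}.
\end{proof}

\section{Hyperelliptic fibrations with a second pencil}\label{local}

In this section $f$ is a hyperelliptic fibration with $\lambda_f<8$, equipped with a $q$-pencil, where $1\le q\le(g-1)/2$. We fix an admissible form $Q$ and a real number $A$ with
\begin{equation}\label{Arange}
1\le A\le 2q(g-q)-g/2.
\end{equation}
An index $i$ is called {\it essential} if $a_i>0$ and $C_\alpha E_i=0$ for all $\alpha$. Our aim is to show that only these indices need to be examined.

\begin{proposition}\label{key}
Every essential index satisfies
\begin{equation}\label{range}
k_i\ge(q-1)a_i+2,\qquad n-k_i\ge(q-1)(\delta-a_i)+2.
\end{equation}
If $\Psi_i\ge0$ for all essential indices, then $\lambda_f\ge\Lambda(A)$.
\end{proposition}

For $(-1)$-curves, the first inequality in \eqref{range} occurs in the proof of \cite[Lemma 3.5]{lz17}. We need a version for reducible divisors.

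\begin{lemma}\label{hurwitz}
If $E$ is one of the divisors $E_i$, $E_i^*$, then
$$2\big(LE-1-(q-1)HE\big)\ge\sum_\alpha C_\alpha E,$$
and the inequality is strict if $HE>0$.
\end{lemma}

\begin{proof}
Let $Z=K_f-f'^*K_{B'}$, and let $G$ be a component of a fiber of $f$. If $f'$ contracts $G$, then $ZG=K_fG\ge0$ by relative minimality. Otherwise the adjunction and Hurwitz formulas give
$$ZG=2p_a(G)-2-(2q-2)\deg(f'|_G)-G^2\ge-G^2\ge0.$$

We claim that $ZG>0$ in the second case. If not, then $G^2=0$, so $G$ is proportional to a general fiber $F$, and $ZF=0$. Then $Z$ has degree zero on every vertical curve. Each fiber has a component $G_t$ dominating $B'$. By the displayed inequality, $G_t$ is smooth and \'etale over $B'$, and the fiber is a multiple $m_tG_t$. The ramification formula for $(f,f'):S\to B\times B'$ now gives $K_f\equiv f'^*K_{B'}+cF$, where $c=\sum(1-1/m_t)$. So $K_f^2=2c(2g-2)$, while the relative Euler number of $f$ is $c(2g-2)$. Noether's formula yields $\lambda_f=8$, contrary to our assumption.

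Finally, intersect the relation
$$\pi^*\big(K+L-(q-1)H\big)\equiv\vartheta^*Z+\sum\mathcal E_\alpha$$
with $\pi^*E$. The difference between the two sides of the asserted inequality is then $Z\cdot\vartheta_*\pi^*E\ge0$. If $HE>0$, the effective divisor $\vartheta_*\pi^*E$ has a component dominating $B'$, so this number is positive.
\end{proof}

\begin{lemma}\label{zero}
If $a_i=0$, then $\bw_i=k_i\be_y$ for some $y$, and $\Psi_i\ge0$.
\end{lemma}

\begin{proof}
The support of $E_i$ is connected and is contracted by $\varphi$. It therefore meets at most one $R_y$, which gives the first assertion. Hence $Q(\bw_i)=k_i^2$ and
$$\Psi_i=(k_i-1)\big(g-k_i+A(k_i+1)\big).$$
By the projection formula, the only irreducible curve having negative intersection with $E_i$ is the strict transform of the $i$-th exceptional curve, and that intersection number is $-1$. So Lemma \ref{hurwitz} gives $2(k_i-1)\ge-1$, that is, $k_i\ge1$. Since $A\ge1$, we get $\Psi_i\ge0$.
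\end{proof}

By \eqref{product}, $\sum_i(C_\alpha E_i)^2=2$. Thus $C_\alpha E_i=\pm1$ for two indices and $C_\alpha E_i=0$ for all others. We call these two indices the {\it couple} of $C_\alpha$. As the curves $C_\alpha$ are disjoint, \eqref{product} also shows that two couples are either equal or disjoint. Couples play the role of Xiao's singularities of type $(2k+1\to2k+1)$ \cite{xiao91}.

Let $\{i,j\}$ be the couple of $C=C_\alpha$. Choose $E\in\{E_i,E_i^*\}$ and $E'\in\{E_j,E_j^*\}$ with $CE=-1$ and $CE'=1$. Then $C-E+E'$ is numerically a multiple of $\Gamma$. Intersecting with $K$ shows that
\begin{equation}\label{root}
C\equiv E-E'.
\end{equation}

\begin{lemma}\label{couple}
If $\{i,j\}$ is a couple, then $\Psi_i+\Psi_j+(g+A)/2\ge0$. Moreover, either $a_i=a_j=0$ or $k_i,k_j\ge q$.
\end{lemma}

\begin{proof}
We have $HC=0$, $LC=-1$ and $(W_yC)_y=-\be_{y_0}$, where $C\subseteq R_{y_0}$. Put $a=HE$ and $k=LE$. By \eqref{root}, $HE'=a$ and $LE'=k+1$. If $a\in\{0,\delta\}$, then $a_i=a_j=0$ by \eqref{half}, and Lemma \ref{zero} applies.

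Assume that $0<a<\delta$. We claim that $q\le k\le g-q$. If $C$ is the only curve with this couple, Lemma \ref{hurwitz} applied to $E$ and to $\Gamma-E'$ gives
$$k\ge(q-1)a+1\ge q,\qquad g-k\ge(q-1)(\delta-a)+1\ge q.$$
If another curve $C'$ has the same couple, then $C'C=0$ gives $C'E=C'E'=\pm1$. So \eqref{root}, applied to $C'$, reads $C'\equiv\pm(\Gamma-E-E')$. From $LC'=-1$ we get $|g-2k|=1$, and the claim follows from $q\le(g-1)/2$.

The claim implies $k_i,k_j\ge q$. The vectors $(W_yE)_y$ and $(W_yE')_y$ differ by $\be_{y_0}$, so $Q(\bw_i)+Q(\bw_j)\ge1/2$ by the parallelogram law. Since $(k-1)(g-k)+k(g-k-1)=2k(g-k)-g$, we obtain
$$\Psi_i+\Psi_j+\frac{g+A}2\ge2k(g-k)-\frac g2-A,$$
which is non-negative by the claim and \eqref{Arange}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For an essential index, the strict form of Lemma \ref{hurwitz} applies to both $E_i$ and $E_i^*$, with right-hand side zero. This is \eqref{range}. Any other index has $a_i=0$ or belongs to a couple. The distinct couples are disjoint, and there are at most $\nu$ of them. So the second assertion follows from \eqref{identity} and Lemmas \ref{zero} and \ref{couple}.
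\end{proof}

\section{Proof of the theorems and their corollaries}\label{proofs}

All our bounds are smaller than $8$, so we may assume $\lambda_f<8$. We equip $f$ with the $q$-pencil of Proposition \ref{fibred}.

By \eqref{range} and \eqref{half}, an essential index satisfies $q+1\le k_i\le g-q$. Its existence also forces
\begin{equation}\label{deltamax}
(q-1)\delta+4\le n.
\end{equation}
If $a_i=1$, then $w_i\ge q+1-n/d=r/d$ by \eqref{delta}. If $a_i\ge2$, then $2q\le k_i\le n-2q$, which is possible only for $g\ge4q-1$. Thus for $Q=Q_0$ an essential index satisfies
\begin{align}
\Psi_i&\ge q(g-q-1)-A(1-r^2/d^2)&&\text{if } a_i=1,\label{one}\\
\Psi_i&\ge(2q-1)(g-2q)-A(1-w_i^2)&&\text{if } a_i\ge2.\label{two}
\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
Put $A=(2q-1)^2$ if $g=4q-1$ and $q\ge4$, and $A=q(g-q-1)/(1-\theta^2)$ otherwise. Then $\Lambda(A)=\mu_{g,q}$, and in both cases
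\begin{equation}\label{Abound}
1\le A\le\frac{q(g-q-1)}{1-\theta^2}\le\frac43\,q(g-q-1)<2q(g-q)-\frac g2.
\end{equation}
The last inequality follows from $q(g-q)\ge g-1$. By Proposition \ref{key}, it suffices to find an admissible $Q$ with $\Psi_i\ge0$ for all essential $i$. If $r=0$, any $Q$ will do, because $q+1\le k_i\le g-q$. We assume $r>0$ from now on.

\smallskip
{\it Step 1: the case $q\ge2$.} Take $Q=Q_0$. The essential indices with $a_i=1$ are settled by \eqref{one} and \eqref{Abound}. Let $i$ be essential with $a_i\ge2$. Then $g\ge4q-1$, and $g\ne4q+3$ because $r>0$.

(a) If $g\ge4q+4$, then \eqref{two} and \eqref{Abound} give
$$3\Psi_i\ge(2q-3)g-8q^2+10q\ge6q-12\ge0.$$

(b) If $g=4q+2$, then $\theta=1/4$, and $\Psi_i\ge(2q-1)(2q+2)-\frac{16}{15}q(3q+1)>0$.

(c) If $g=4q$, then $q\ge3$ and $\theta=1/2$. By \eqref{deltamax} and \eqref{half}, $\delta=4$ and $a_i=2$. As $n$ is odd, $|w_i|\ge1/2$. Hence $\Psi_i\ge q^2-q>0$ by \eqref{two}.

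(d) If $g=4q-1$, then $q=2$ or $q\ge4$. In both cases $A=(2q-1)^2$, so $\Psi_i\ge0$ by \eqref{two}.

(e) If $g=4q+1$, then $A=4q^2$ and $k_i\in\{2q,2q+1,2q+2\}$. For $k_i=2q+1$ we have $\Psi_i=Aw_i^2\ge0$. Otherwise $\Psi_i=4q^2w_i^2-1$. Here $\delta w_i$ is an even integer, and $\delta<4q$ by \eqref{deltamax}. So $\Psi_i>0$ unless $w_i=0$. If $w_i=0$, then \eqref{half} gives $k_i=2q$ and $a_i/\delta=q/(2q+1)$. Thus $q$ divides $a_i$, while $a_i\le2$ by \eqref{range}. This leaves only $(g,q,\delta)=(9,2,5)$.

In this last case $A=16$, and we use instead the admissible form
$$Q(x)=\frac14\Big(\sum x_y\Big)^2+\frac34\sum x_y^2.$$
Let $i$ be any essential index. The number $w_i=k_i-2a_i$ is an integer. If it is non-zero, then $Q(\bw_i)\ge1/4$ and $\Psi_i\ge12-12=0$. If it is zero, then $a_i=2$ and $k_i=4$ by \eqref{range} and \eqref{half}. Then each $R_yE_i$ is even, so $W_yE_i\in\mathbb Z-s_y/5$. The six numbers $s_y\in\{1,3,5\}$ have sum $20$, so at least three of them differ from $5$. Therefore $Q(\bw_i)\ge\frac34\cdot\frac3{25}>\frac1{16}$, and $\Psi_i=16Q(\bw_i)-1>0$.

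\smallskip
{\it Step 2: the case $q=1$.} Now $g\ge4$ is even, $d=(n+1)/2$ and $A=(g-2)/(1-d^{-2})$. We prove $\lambda_f\ge\Lambda(A)$ for every $f$ with a $1$-pencil, whatever its irregularity.

We first reduce to the case where at most one $s_y$ vanishes. Suppose that $\Delta=\{0,\infty,y_1,y_2\}$ and $s_0=s_\infty=0$. The divisor of $\varphi$ on the generic fiber $\bbp^1_{\mathbb C(B)}$ of $h$ is then divisible by $2$. So $\varphi=b\psi^2$ with $b\in\mathbb C(B)$ and $\psi\in\mathbb C(Y)$. If $b$ had odd order at a point $t\in B$, every component of odd multiplicity of $h^*t$ would lie in $R$. Then $\pi^*h^*t=2G$ for a divisor $G$ with $G^2=0$ and $K_{\wt S}G=g-1$. This contradicts adjunction, as $g-1$ is odd. Hence $b$ becomes a square after an \'etale base change of degree at most $2$, which preserves the slope. We may thus assume $\varphi=\psi^2$. The cover $\pi$ is now given by the square root of $(\psi^2-y_1)(\psi^2-y_2)$, so $\psi$ defines a $1$-pencil of degree $\delta/2$ on $\Gamma$. Repeating this finitely many times completes the reduction.

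Split $\Delta$ into two sets $I$, $J$ of two elements each. The class $L_I=\frac12\sum_{y\in I}R_y\equiv H-\sum_{y\in I}T_y$ is integral, and so is the analogous class $L_J$. Their degrees $n_I$, $n_J$ on $\Gamma$ are positive integers with odd sum $n$. We may assume $n_I<n_J$, so that $d\le n_J\le g$. Put $\beta=n_I/n_J$ and
$$Q(x)=\Big(\sum_{y\in I}x_y-\beta\sum_{y\in J}x_y\Big)^2+(1-\beta^2)\Big(\sum_{y\in J}x_y\Big)^2.$$
This form is admissible. The multiples of $H$ cancel in $\sum_IW_y-\beta\sum_JW_y$, so
$$Q(\bw_i)\ge\big((L_I-\beta L_J)E_i\big)^2=\big((L_I-\beta L_J)E_i^*\big)^2.$$

Let $i$ be essential, so that $2\le k_i\le g-1$. If $3\le k_i\le g-2$, then $g\ge6$ and $\Psi_i\ge2(g-3)-\frac43(g-2)>0$. Otherwise $LE=2$ for some $E\in\{E_i,E_i^*\}$. With $l=L_IE\in\mathbb Z$ we have
$$(L_I-\beta L_J)E=\frac{nl-2n_I}{n_J}.$$
For $l\ge1$ this is at least $2-n/n_J\ge2-n/d=1/d$. For $l\le0$ its absolute value is at least $2/g>1/d$. Hence $\Psi_i\ge g-2-A(1-d^{-2})=0$. This proves \eqref{maineq}.

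\smallskip
{\it Step 3: equality.} Example \ref{ex1} attains the bound when $2r\le d$; this includes $g=4q-1$ with $q\le3$. Example \ref{ex2} attains it when $g=4q-1$ and $q\ge4$.

Suppose that $2r>d$ and $g\ne4q-1$. Then $q\ge2$ and $(g,q)\ne(12,2)$, and only cases (a) and (c) of Step 1 can occur. The lower bounds for $\Psi_i$ given by \eqref{one}, (a) and (c) are strictly positive, and the last inequality of \eqref{Abound} is strict. So Proposition \ref{key} still applies when $A$ is slightly increased, and $\lambda_f>\mu_{g,q}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $r=0$, then $\mu_{g,q}=\lambda_{g,q}$, and this value is attained. If $r>0$, the number $A$ above exceeds $q(g-q-1)$, so $\mu_{g,q}>\lambda_{g,q}$. Formula \eqref{closed} follows from
$$d^2(q+1)(g-q)-gr^2=n\big((q+1)d(d-1)-r(r+1)\big).$$
Finally, if $2r>d$, then $g+1\le(2r-1)(q+1)-r\le2q^2-1$.
\end{proof}

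The proof of Corollary \ref{cor2} uses the following special case of \cite[Proposition 1.12]{mrstt}. Fix $\eta>0$ and a smooth $1$-periodic function $\omega$. If $X\geq2$, $I\subseteq[X,2X]$ is an interval and $0<n\le\exp((\log X)^{3/2-\eta})$, then
\begin{equation}\label{equi}
\sum_{e\in I,\ e\text{ prime}}\omega(n/e)=\int_I\omega(n/t)\,\frac{dt}{\log t}+O\Big(\frac{X}{(\log X)^{2}}\Big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor2}]
We may assume $\varepsilon<1/4$. Let $q_0$ be the integral part of $g\exp(-(\log g)^{2/3+\varepsilon})$. Then $q_0=o(g)$, and $q_0\ge\sqrt g$ for large $g$. Call an integer $p\in[1,(g-1)/2]$ {\it good} if $2r\le d$ for the pair $(g,p)$.

We claim that for every integer $M$ with $\sqrt{g/2}\le M\le q_0+1$ there is a good $p\ge M-1$ such that
\begin{equation}\label{good}
8-\mu_{g,p}>3.5/M.
\end{equation}
Take a non-zero $\omega\ge0$ supported in $(-\frac1{10},0)+\mathbb Z$, and put $X=n/(1.1M)$ and $I=[X,1.1X]$. Since $\log X\ge(\log g)^{2/3+\varepsilon}-1$, formula \eqref{equi} applies with some $\eta=\eta(\varepsilon)$. As $t$ runs over $I$, the number $n/t$ runs over $[M,1.1M]$. So the integral is at least a positive constant times $X/\log X$. Consequently there is an integer $e\in I$ with
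$$p+1:=\lceil n/e\rceil\le n/e+1/10.$$
Then $M\le p+1\le1.1M+0.1$. For the pair $(g,p)$ we have $d\le e$, so $r/d=p+1-n/d\le1/10$. Hence $p$ is good, and $8-\mu_{g,p}\ge3.96/(p+1)$. This proves the claim.

Now let $p'\in[q,(g-1)/2]$ be an integer that is not good. Then $p'>\sqrt{g/2}$, as we saw in the proof of Corollary \ref{cor1}. Put $M=\min\{p',q_0\}+1$. Either $8-\mu_{g,p'}=16/n=o(1/M)$, or
$$8-\mu_{g,p'}=\frac{3n}{(p'+1)(g-p')-g/4}\le\frac{3n}{M(n-M)-g/4}=\frac{3+o(1)}M.$$
By \eqref{good}, some good $p\ge q$ has $\mu_{g,p}<\mu_{g,p'}$. So the minimum in the statement occurs at a good $p$. By Theorem \ref{main}, it is the minimal slope among fibrations with $q\le q_f\le(g-1)/2$. Fibrations with $q_f\ge g/2$ satisfy $\lambda_f\ge8-8/g$ by \cite[Theorem 1.4]{lz17}. This exceeds the minimum, by \eqref{good} with $M=q_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(i) If $r\ge d$, put $A=(2q-1)(g-2q)$. If $r<d$, let $A$ be the smaller of this number and $q(g-q-1)/(1-r^2/d^2)$. By \eqref{convert}, $\Lambda(A)$ is the asserted bound. Condition \eqref{Arange} holds because
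$$2q(g-q)-g/2-(2q-1)(g-2q)=g/2+2q(q-1)>0.$$
Now apply \eqref{one}, \eqref{two} and Proposition \ref{key}. If $r=d$ is even, then $n=dq$ with $d\ge4$, and Example \ref{ex2} attains the bound.

(ii) Take $Q=Q_0$ and $A=4q^2-5q/3$. Then \eqref{Arange} holds and $\Lambda(A)=8-3/q$. We have $\delta\ge d=3$. If $\delta\ge4$, there is no essential index by \eqref{deltamax}, and we are done.

Let $\delta=3$. Then $a_i\in\{0,1\}$ for all $i$. Moreover $s_y=1$ for two points $y_1,y_2\in\Delta$, and $s_y=3$ for the others. By \eqref{range}, an essential index has $k_i=q+1$ and $w_i=2/3$. So
$$\Psi_i=q(2q-1)-\tfrac59A=-\tfrac2{27}q(3q+1).$$
By Lemma \ref{couple}, every index with $a_i=1$ has $k_i\ge q$. If $a_i=1$ and $k_i=q$, then $i$ belongs to a couple $\{i,j\}$. Here \eqref{root} forces $a_j=1$ and $|k_i-k_j|=1$, so $k_j=q+1$. For such a couple $w_i=-1/3$, $w_j=2/3$, and
$$\Psi_i+\Psi_j+\tfrac12(g+A)=4q^2-\tfrac32q-\tfrac{17}{18}A=\tfrac2{27}q(3q+1).$$
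Let $N_1$ be the number of essential indices, and $N_2$ the number of indices with $(a_i,k_i)=(1,q)$. By \eqref{identity} and Lemmas \ref{zero} and \ref{couple}, it is enough to prove $N_1\le N_2$.

Let $a_i=1$. If $\varphi^*y$ does not contain the strict transform of the $i$-th exceptional curve, then $R_yE_i$ and $T_yE_i$ are non-negative, and hence $R_yE_i=1$. This applies to all $y\in\Delta$ with at most one exception. Therefore
$$\bw_i=\tfrac13(\be_{y_1}+\be_{y_2})+(k_i-q-1)\be_y$$
for some $y$. So $(W_{y_1}E_i)(W_{y_2}E_i)$ is at least $1/9$ if $k_i\ge q+1$, and at least $-2/9$ if $k_i=q$. For $a_i=0$ this product vanishes, by Lemma \ref{zero}. Since $k_i=q+1$ for at least $N_1+N_2$ indices with $a_i=1$, the relation \eqref{orth} gives $(N_1+N_2)-2N_2\le0$, as required. Example \ref{ex3} attains the bound.
\end{proof}

\section{Examples}\label{examples}

Each example starts from a ruled surface $h:Y\to B$, a morphism $\varphi:Y\to\bbp^1$ with connected fibers, and a set $\Delta\subset\bbp^1$ of $2q+2$ points, $q\geq 1$. The curve $R=\sum_{y\in\Delta}R_y$ will be smooth, with $R\Gamma=2n$. Let $B'$ be the double cover of $\bbp^1$ branched over $\Delta$. The normalization $X$ of $Y\times_{\bbp^1}B'$ is a smooth double cover of $Y$ branched along $R$. The relatively minimal model $f$ of $X\to B$ is hyperelliptic of genus $g$, and its invariants are given by \eqref{double}.

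\begin{lemma}
In this situation, if $\chi_f>0$, then $q_f=q$.
\end{lemma}

\begin{proof}
The holomorphic $1$-forms on $X$ that are anti-invariant under the covering involution form a space of dimension $q(X)-q(Y)=q_f$. It contains the forms pulled back from $B'$, so $q_f\ge q$. By Proposition \ref{fibred}, this space is the pull-back of $H^0(\omega_{B''})$ under a map $X\to B''$ with $g(B'')=q_f$. Hence some non-zero form pulled back from $B''$ vanishes on the general fiber of $X\to B'$. That fiber is connected, so it maps to a point of $B''$. Thus $B'$ dominates $B''$, and $q_f\le q$.
\end{proof}

The first construction modifies \cite[Example 5.1]{lz17} by making one member of the pencil non-reduced along the negative section.

\begin{example}\label{ex1}
{\it Slope $\mu_{g,q}$ when $2r\le d$.}

Let $C_0$ be the negative section of $\mathbb F_1\to B=\bbp^1$, and let $\ell=C_0+\Gamma$ be the pull-back of a line of $\bbp^2$. Take general members
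$$D\in|d\ell|,\qquad D'\in|(d-2r)\ell+2r\Gamma|$$
of these base point free systems. Both are smooth, they meet transversally in $d^2$ points, and $D$ is irreducible and disjoint from $C_0$. Let $Y$ be the blowing-up of the $d^2$ points. The pencil spanned by $D$ and $D'+2rC_0$ defines a morphism $\varphi$ on $Y$ with connected fibers. Let $\Delta$ consist of the point corresponding to $D'+2rC_0$ and $2q+1$ general points.

Then $R$ is smooth, $L\equiv(q+1)H-rC_0$ and $L\Gamma=n$. We have $KH=d(d-1)$, $KC_0=1$, $L^2=-r^2$ and $N=d^2$. The class $K+L$ has degree $q$ on each exceptional curve. A fiber of $\mathbb F_1$ contains at most $d$ base points, so on its strict transform the degree of $K+L$ is at least
$$n-2-dq=d-r-2\ge0.$$
Hence $X\to B$ is relatively minimal, and \eqref{double} gives
$$2\chi_f=(q+1)d(d-1)-r(r+1)>0,\qquad 8\chi_f-K_f^2=2(d^2-r^2).$$
The slope is therefore \eqref{closed}.
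\end{example}

\begin{example}\label{ex2}
{\it Relative irregularity $q$ and slope $\lambda_{g,2q-1}$ when $n=2qe$ with $e\ge2$.}

Let $B$ be an elliptic curve, and let $\eta$ be the pull-back to $B\times\bbp^1$ of a divisor class of order $2$ on $B$. Choose a divisor $M$ of degree $e$ on $\Gamma$ such that $M$ and $M+\eta$ are very ample. Take general curves $T\in|M|$ and $T'\in|M+\eta|$. Let $Y$ be the blowing-up of the $N=M^2$ points of $T\cap T'$, and let $\varphi$ be defined by a function with divisor $2T-2T'$.

On the \'etale double cover of $B\times\bbp^1$ defined by $\eta$ we have $\varphi=\psi^2$, and the deck transformation sends $\psi$ to $-\psi$. A general member of the pencil defined by $\psi$ is smooth and ample, hence irreducible. It maps onto a general member of the pencil defined by $\varphi$. So $\varphi$ has connected fibers.

Let $\Delta$ consist of $0$, $\infty$ and $2q$ general points. Then $R$ is a union of $2q$ smooth fibers of $\varphi$. Thus $L\equiv qH$, $L\Gamma=n$, $L^2=0$ and $k_i=2q$. The class $K+L$ has degree $2q-1$ on the exceptional curves, and degree at least $n-2-e(2q-1)=e-2\geq0$ on the other vertical curves. So $\nu=0$. By \eqref{double} and \eqref{chi},
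$$8\chi_f-K_f^2=2N,\qquad 2n\chi_f=2q(n-2q)N.$$
Hence $\lambda_f=\lambda_{g,2q-1}$. For $e=2$ this equals $8-4/q$.
\end{example}

\begin{example}\label{ex3}
{\it Slope $8-3/q$ when $g=3q$.}

Take four general curves $\ell_1,\dots,\ell_4\in|\ell|$ on $\mathbb F_1$, and a function $\varphi$ with divisor $\ell_1+2\ell_2-\ell_3-2\ell_4$. It becomes a morphism after $N=6$ blowing-ups: one at each of $\ell_1\cap\ell_3$ and $\ell_2\cap\ell_4$, and two at each of $\ell_2\cap\ell_3$ and $\ell_1\cap\ell_4$. Over the last two points lie $(-2)$-curves $C$ and $C'$. The exceptional curve over $\ell_1\cap\ell_3$ is a section of $\varphi$, so the fibers of $\varphi$ are connected.

Let $\Delta$ consist of $0$, $\infty$ and $2q$ general points. The divisor $R_0+R_\infty$ is the disjoint union of four $(-2)$-curves, namely $C$, $C'$ and the strict transforms of $\ell_1$ and $\ell_3$. From $L\equiv qH+\frac12(R_0+R_\infty)$ and $KH=4$ we get
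$$L\Gamma=3q+1,\qquad L^2=-2,\qquad KL=4q+2.$$
Contract the two $(-1)$-curves of $X$ over $C$ and $C'$. The relative canonical class of the resulting surface pulls back to $\pi^*(K+L-\frac12(C+C'))$. The ruling has four reducible fibers, and on their components $K+L-\frac12(C+C')$ has degrees $(q,2q-1)$ twice and $(0,q-\frac12,2q-\frac12)$ twice. So the resulting surface is relatively minimal, and $\nu=2$. By \eqref{double}, $\chi_f=2q$ and $K_f^2=16q-6$.
\end{example}

\end{document}
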